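\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\CH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Perfectness modulo $p$ and the second orbit]{Perfectness modulo $p$ and the second closed Reeb orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

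\begin{abstract}
We show that a Reeb flow with finitely many simple closed orbits on a star-shaped hypersurface in $\R^{2n}$ is perfect modulo large primes on long intervals of action. No convexity, index or non-degeneracy condition is imposed. Counting iterates in these intervals by action and by index, we prove that all homologically visible orbits have positive mean index, and we obtain resonance relations free of signs. As an application, we show that there is a second closed orbit unless the first one has both mean index less than two and a Floquet multiplier which is a non-trivial root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $M$ be the smooth boundary of a star-shaped domain in $\R^{2n}$, $n\geq 2$. The Reeb flow on $M$ has a closed orbit by Rabinowitz's theorem, \cite{Ra}. Whether it must have a second one is an open problem for every $n\geq 3$; see \cite[Sect.\ 1.1]{CGG24}.

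The answer is affirmative for $n=2$, \cite{CGH,GHHM,LL}, and for flows whose closed orbits are all non-degenerate, \cite{AGKM,Gu,HL}. It is also affirmative under convexity or lower bounds on the index, \cite{EH,GG20}. In fact, a dynamically convex flow has at least $n$ simple closed orbits, \cite{CGG24}; see also \cite{FZ} for recent work under conditions on the mean index. The difficulty in general is that a degenerate orbit can have local homology of large rank in both parities. Classes coming from different iterates may then cancel. The resonance identities of Viterbo and of Liu, Long and Wang, \cite{LLW,Vi}, involve only Euler characteristics and do not see these cancellations.

There are no cancellations when the flow is \emph{perfect}, i.e., when the differential in equivariant homology vanishes. G\"urel observed in \cite{Gu} that the iterates of a perfect flow can be counted in two ways, by action and by index, and that comparing the counts over a long range gives an exact relation between actions and mean indices. We apply this idea to flows which are not assumed to be perfect. Our main observation is that finiteness of the number of simple orbits forces perfectness with $\F_p$-coefficients on certain action intervals, of length proportional to $p$. The two counts can be compared there, and letting $p\to\infty$ removes the error terms.

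This settles, for arbitrary flows, the question whether finitely many closed orbits can include a homologically visible one of non-positive mean index: they cannot. Previously, negative mean index had been excluded for non-degenerate flows, \cite[Thm.\ B]{CGG26}. We also obtain the second orbit whenever the first one is non-resonant, however degenerate it may be. We do not solve the second orbit problem in full; the remaining case is described in Remark \ref{rmk:left}.

Several ingredients are borrowed. The Smith inequality in Floer theory is due to Seidel and to Shelukhin and Zhao, \cite{Se,ShZ}. Shelukhin played it against a bound on the lengths of bars in \cite{Sh}. \c Cineli, Ginzburg and G\"urel did so for Reeb flows in \cite{CGG24,CGG26}, using the bound from \cite{GS}. Equality in an inequality of Smith type, at the prime two and combined with reversal of loops, is exploited in the recent work on closed geodesics \cite{CDZ,OA}. We work in a finite-dimensional model, where the classical localization theorem applies, and prove there the versions of these facts that we need.

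\subsection{Main results}
We write $\A(x)$ for the action and $\Delta(x)$ for the mean index of a closed orbit $x$. Its Floquet multipliers are the eigenvalues of the linearized Poincar\'e return map.

\begin{Theorem}\label{thm:two}
Let $x$ be a simple closed Reeb orbit on $M$. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] no Floquet multiplier of $x$ is a root of unity different from $1$;
\item[(b)] $\Delta(x)\geq 2$.
\end{itemize}
Then the flow has a simple closed orbit other than $x$.
\end{Theorem}

Condition (a) allows the multiplier $1$, with any multiplicity and any Jordan form, and puts no restriction on the index. Two special cases follow from earlier methods: $\Delta(x)>2$ from the Lusternik--Schnirelmann theory of \cite{GG20}, and totally degenerate $x$ from \cite{GHHM}. The new case is the mixed one, in which $x$ is degenerate and also has multipliers different from $1$.

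To state the resonance relations, assume that the flow has finitely many simple closed orbits. Every closed orbit $y$ then has local equivariant Betti numbers $h_j(y)$, defined in Section \ref{sec:local}. For instance, if $y$ is non-degenerate and good, then $h_j(y)=1$ when $j$ is its Conley--Zehnder index, and $h_j(y)=0$ otherwise. Set
$$
h^+(y)=\sum_{j\equiv n+1}h_j(y),\qquad h^-(y)=\sum_{j\equiv n}h_j(y),\qquad h=h^++h^-,
$$
where the congruences are modulo two. For a simple orbit $x$, the sequences $h^\pm(x^l)$ are periodic in $l$. We denote their mean values by $\bar h^\pm(x)$, put $\bar h=\bar h^++\bar h^-$, and call $x$ \emph{visible} if $\bar h(x)>0$. Finally, let $V_t(\F)$ be the filtered cohomology defined in Section \ref{sec:model}. It is the finite-dimensional counterpart of symplectic homology in action less than $t$.

\begin{Theorem}\label{thm:res}
Assume that the Reeb flow on $M$ has finitely many simple closed orbits, and let $x_1,\dots,x_r$ be the visible ones.
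\begin{itemize}
\item[(i)] We have $\Delta(x_i)>0$ for all $i$.
\item[(ii)] For every $\rho>0$ and either sign, the number
$$
D^\pm_\rho=\sum_{i\,:\,\Delta(x_i)/\A(x_i)=\rho}\frac{2\bar h^\pm(x_i)}{\Delta(x_i)}
$$
is an integer, and $\sum_\rho(D^+_\rho-D^-_\rho)=1$.
\item[(iii)] For every sufficiently large prime $p$,
$$
\max_t\,\dim V_t(\F_p)=\sum_{i=1}^r\frac{2\bar h(x_i)}{\Delta(x_i)}.
$$
\end{itemize}
\end{Theorem}

The last equality in (ii) is the classical resonance identity. The new point in (ii) is that each parity and each value of the index-to-action ratio satisfies a relation of its own. Part (iii) is the key to Theorem \ref{thm:two}.

A non-degenerate simple orbit is visible, and the simple orbit underlying a non-degenerate orbit is non-degenerate. Hence (i) implies

\begin{Corollary}
If the Reeb flow on $M$ has one non-degenerate closed orbit with $\Delta\leq 0$, then it has infinitely many simple closed orbits.
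\end{Corollary}

Since the numbers $\bar h(x_i)$ are rational, (ii) yields an action-index relation of the kind proved in \cite{Gu} for perfect flows.

\begin{Corollary}
In the setting of Theorem \ref{thm:res}, let $x$ be a visible orbit with $\Delta(x)\notin\Q$. Then there is a visible orbit $y$ with $\Delta(y)/\A(y)=\Delta(x)/\A(x)$ and $\A(y)/\A(x)\notin\Q$.
\end{Corollary}

\subsection{Examples}

\begin{Example}[Ellipsoids]
For an irrational ellipsoid with actions $a_1,\dots,a_n$, we have $\Delta(x_i)=2a_i\sum_j a_j^{-1}$, $\bar h^+(x_i)=1$ and $\bar h^-(x_i)=0$. There is one ratio $\rho$, with $D^+_\rho=1$ and $D^-_\rho=0$. Accordingly, $\dim V_t=1$ for all $t$.
\end{Example}

\begin{Remark}[The remaining case]\label{rmk:left}
A flow with exactly one simple closed orbit is not excluded when that orbit has $0<\Delta<2$ and a non-trivial root of unity among its multipliers. Its local homology may then change under iteration. For instance, for $k\geq3$ the data
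$$
\bar h^+=\frac1{k-1},\qquad \bar h^-=\frac1k,\qquad \Delta=\frac{2}{k(k-1)},\qquad h(x^l)\leq 2
$$
give $D_\rho^+=k$ and $D_\rho^-=k-1$, and violate none of the inequalities used in Section \ref{sec:pf-two}. We do not know whether such data can occur.
\end{Remark}

\section{Preliminaries}

\subsection{Conventions}
Identify $\R^{2n}$ with $\C^n$, and let $H$ be the positively homogeneous function of degree two with $M=\{H=1\}$. It is smooth away from the origin, and $\nabla H$ is Lipschitz, with constant $L$, say. On $M$, the equation $\dot z=i\nabla H(z)$ defines the Reeb flow. Let $\CS$ be the set of actions, i.e., periods, of all closed orbits. A number $t>0$ is \emph{regular} if $t\notin\CS$.

For a closed orbit $y$ with linearized return map $P_y$, let $\mu_-(y)$ and $\mu_+(y)$ be the lower and upper semicontinuous extensions of the Conley--Zehnder index. Their difference is $\nu(y)=\dim\ker(P_y-I)$. We have $\Delta(y^l)=l\Delta(y)$ and
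\begin{equation}\label{eq:index}
\Delta(y)-(n-1)\leq\mu_-(y)\leq\mu_+(y)\leq\Delta(y)+(n-1).
\end{equation}
The outer inequalities are strict unless $y$ is \emph{totally degenerate}, i.e., all its multipliers are equal to $1$; see \cite{Lo,SZ}.

\subsection{The finite-dimensional model}\label{sec:model}
We use the saddle point reduction of \cite{AZ,CZ}; cf.\ \cite{Vi}. Let $S^1=\R/\Z$. For a loop $\gamma=\sum\gamma_ke^{2\pi ik\theta}$ in $H^{1/2}(S^1,\C^n)$ and a bounded measurable function $a\geq0$ on $S^1$, set
$$
Q(\gamma)=\pi\sum_k k|\gamma_k|^2,\qquad \Phi_a(\gamma)=\int_{S^1}a(\theta)H(\gamma(\theta))\,d\theta-Q(\gamma).
$$
The critical points of $\Phi_a$ solve $\dot\gamma=ia\nabla H(\gamma)$. Up to scaling and reparametrization, the non-zero ones are the closed Reeb orbits of action $\int a$.

Let $E_N$ be the span of the Fourier modes with $|k|\leq N$, where $2\pi(N+1)>L\sup a$. Then $\Phi_a$ is uniformly convex in the modes $k<-N$ and uniformly concave in the modes $k>N$. Denoting these two groups of variables by $y_-$ and $y_+$, put
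$$
F_a(z)=\min_{y_-}\max_{y_+}\Phi_a(z+y_-+y_+),\qquad z\in E_N.
$$
The saddle point is unique. The function $F_a$ is $C^1$, homogeneous of degree two and non-decreasing in $a$, and its critical points correspond bijectively to those of $\Phi_a$. Let
$$
X_a=\{z\in E_N\mid |z|=1,\ F_a(z)>0\}.
$$
For the constant function $a=t$, we write $F_t$ and $X_t$. The set $X_t$ is invariant under rotation of loops and contains the constant loops, one of which we take as a base point. For regular $t$ and a field $\F$, define
$$
V^j_t(\F)=\tilde H^{\,j+2nN+n-1}(X_t;\F).
$$
We shift the degree in the same way in all relative, equivariant and local groups below. The model has the following standard properties.

\smallskip\noindent
(M1) \emph{Deformations.} Let $a_\sigma$, $\sigma\in[0,1]$, be a linear family with $\int a_\sigma$ constant and regular. By Euler's identity, zero is a regular value of every $F_{a_\sigma}$ on the unit sphere. Hence each $X_{a_\sigma}$ is a deformation retract of $\bigcup_\sigma\{\sigma\}\times X_{a_\sigma}$. The same is true when $H$ is deformed without creating orbits of the given action.

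\smallskip\noindent
(M2) \emph{Independence of $N$.} Passing from $N$ to $N+1$ adds a copy of $\C^n$ on which the function is concave and a copy on which it is convex. Up to homotopy, the first does not affect $X_t$ and the second replaces $X_t$ by its join with $S^{2n-1}$. Thus $V_t$ is independent of $N$.

\smallskip\noindent
(M3) \emph{Small action.} For small $t$ we may deform $H$ to $\pi|z|^2$. Then $X_t$ retracts to the unit sphere in the modes $-N\leq k\leq0$. Therefore, for $t<\min\CS$, the space $V_t$ is one-dimensional and sits in degree $n$.

\smallskip\noindent
(M4) \emph{Fixed points.} The loops fixed by $\Z_m\subset S^1$ have the form $\gamma(m\,\cdot)$, and $\Phi_t(\gamma(m\,\cdot))=m\Phi_{t/m}(\gamma)$. By uniqueness of the saddle point, $X_t^{\Z_m}$ is the space $X_{t/m}$, constructed with $\lfloor N/m\rfloor$ in place of $N$.

\subsection{Local homology}\label{sec:local}
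\emph{From now on, the flow has finitely many simple closed orbits.}

By the envelope formula, $\partial_tF_t(z)>0$ for $z\neq0$. Hence the equation $F_{\tau(z)}(z)=0$ defines an $S^1$-invariant $C^1$-function $\tau$ on a part of the unit sphere, and the sets $X_t$ are its sublevel sets. The critical set of $\tau$ consists of one circle for each closed orbit $y=x^l$, where $x$ is simple. This circle has critical value $\A(y)$ and stabilizer $\Z_l$.

The loop $y$ avoids the origin, so $\tau$ is smooth near this circle by the implicit function theorem. On a $\Z_l$-invariant slice, $\tau$ has an isolated critical point with nullity $\nu(y)$ and Morse index $2nN+n-1+\mu_-(y)$. This is the index formula for the saddle point reduction, \cite{CZ,Lo}. Here we use that the linearized flow in $\R^{2n}$ is the sum of its restriction to the contact structure and of the identity on the plane spanned by the radial and Reeb vectors.

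Let $\CH_*(y)$ be the integral local homology of this critical point on the slice, with the degree shifted as above. It is a finitely generated group with a $\Z_l$-action. By the equivariant Morse lemma with parameters, it is independent of $N$ and supported in the degrees $[\mu_-(y),\mu_+(y)]$. We set
$$
h_j(y)=\dim\big(\CH_j(y)\otimes\Q\big)^{\Z_l}.
$$
The next lemma is the iteration theorem of Gromoll and Meyer, \cite{GM}; cf.\ \cite{LLW}.

\begin{Lemma}\label{lem:GM}
Assume that $d\mid l$ and $\nu(x^l)=\nu(x^d)$, and set $s=\mu_-(x^l)-\mu_-(x^d)$. Then $\CH_*(x^l)\cong\CH_{*-s}(x^d)$, and the generator of $\Z_l$ acts as $(-1)^s$ times the generator of $\Z_d$. The number $s$ is even unless $d$ is odd and $l$ is even.
\end{Lemma}

\begin{proof}
By (M4), the restriction of $\tau$ to the $\Z_{l/d}$-fixed part of the slice is a multiple of the corresponding function for $x^d$. Since the nullities agree, the Hessian is non-degenerate in the normal directions. By the equivariant Morse lemma with parameters, the two local homologies differ by the Thom isomorphism for the normal negative space $E$, and $\dim E\equiv s$ modulo two.

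The generator $g$ of $\Z_l$ has no fixed vectors in $E$, and its non-real eigenvalues come in pairs. Hence the multiplicity of the eigenvalue $-1$ has the parity of $s$, and $g$ acts on the orientation of $E$ by $(-1)^s$. Finally, $g^d$ has no fixed vectors in $E$ either. So the eigenvalue $-1$ can occur only when $d$ is odd and $l$ is even.
\end{proof}

Let $q$ be an even integer divisible by the orders of all roots of unity among the multipliers of the simple orbits. Lemma \ref{lem:GM} applies with $d=\gcd(l,q)$, and then $s$ is even. Thus $h^\pm(x^l)$ depends only on $\gcd(l,q)$, and $\Z_l$ acts on $\CH_*(x^l)$ through a group of order dividing $q$.

From now on, $p$ is a prime which divides neither $q$ nor the order of the torsion of any of the finitely many groups $\CH_*(x^d)$ with $d\mid q$. Cohomology is taken with coefficients in $\F_p$.

Let $t\in\CS$, and let $t_-<t<t_+$ be close to $t$. The relative cohomology of $(X_{t_+},X_{t_-})$ is a direct sum over the orbits of action $t$. A neighborhood of a critical circle is the mapping torus of $g$ acting on the slice. Hence the Wang sequence gives
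\begin{equation}\label{eq:loc}
\dim H^j(X_{t_+},X_{t_-})=\sum_{\A(y)=t}\big(h_j(y)+h_{j-1}(y)\big).
\end{equation}
In particular, by (M3), the Euler characteristic of $V_t$ is $(-1)^n$ for all regular $t$. The $S^1$-equivariant cohomology of the neighborhood is the $\Z_l$-equivariant cohomology of the slice. Therefore, if no orbit $x^l$ of action $t$ has $p\mid l$, then
\begin{equation}\label{eq:loc-eq}
\dim H^j_{S^1}(X_{t_+},X_{t_-})=\sum_{\A(y)=t}h_j(y).
\end{equation}

\section{Proofs}

\subsection{Bounds on the filtered cohomology}
The first lemma is the analog in our model of the bound on the lengths of bars from \cite{GS}.

\begin{Lemma}\label{lem:null}
There is a constant $C$ such that, for all regular $s$ and $t$ with $t-s\geq C$ and all sufficiently large $N$, the map $V_t\to V_s$ is zero.
\end{Lemma}

\begin{proof}
Choose $\kappa>0$ with $H\geq\kappa|z|^2$, and a smooth loop $w$ supported in $[1/2,1]$ with $Q(w)>0$. Set $C=\|\dot w\|^2/(4\kappa Q(w))$, where the norm is that of $L^2$, and let $b=t-s\geq C$.

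Denote by $\chi_1$ and $\chi_2$ the characteristic functions of $[0,1/2]$ and $[1/2,1]$. The linear families
$$
a_\sigma=s(1-\sigma+2\sigma\chi_1),\qquad a'_\sigma=a_\sigma+b(1-\sigma+2\sigma\chi_2)
$$
satisfy $a_\sigma\leq a'_\sigma$, have integrals $s$ and $t$, and start at the constant functions $s$ and $t$. By (M1), it suffices to show that the inclusion $X_a\to X_{a'}$ is null-homotopic for $a=2s\chi_1$ and $a'=a+2b\chi_2$.

Let $\gamma$ be any loop, $c\in\R$ and $\eta=\gamma+cw$. Write $\|\eta\|$ for the $L^2$-norm of $\eta$ over $[1/2,1]$. Since $w$ vanishes on $[0,1/2]$, we have
\begin{align*}
\Phi_{a'}(\eta)-\Phi_a(\gamma)
&=2b\int_{1/2}^1H(\eta)\,d\theta-c\int_{1/2}^1\langle-i\dot w,\eta\rangle\,d\theta+c^2Q(w)\\
&\geq 2b\kappa\|\eta\|^2-|c|\,\|\dot w\|\,\|\eta\|+c^2Q(w)\\
&\geq c^2\Big(Q(w)-\frac{\|\dot w\|^2}{8b\kappa}\Big)\geq\frac{c^2Q(w)}2.
\end{align*}
Let $w_N$ be the projection of $w$ to $E_N$. A translation of the variables $y_\pm$ does not change the min-max value, and so
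$$
F_{a'}(z+cw_N)\geq F_a(z)+c^2Q(w)/2.
$$
Thus, for $z\in X_a$ and $\phi\in[0,\pi/2]$, the function $F_{a'}$ is positive at $z\cos\phi+w_N\sin\phi$. After normalization, this is the required null-homotopy.
\end{proof}

Set $\rho_i=\Delta(x_i)/\A(x_i)$ for the visible orbits $x_i$. For the moment, these numbers may have any sign.

\begin{Lemma}\label{lem:bound}
There are constants $B$ and $R\geq n+1$, independent of $p$, with the following properties. For all regular $t$, we have $\dim V_t\leq B$. For all regular $t>C+1$, we have $V^j_t=0$ unless $|j-\rho_it|\leq R$ for some $i$.
\end{Lemma}

\begin{proof}
Let $t>C+1$, and choose a regular $s\in(t-C-1,t-C)$. By Lemma \ref{lem:null}, $V_t$ is a quotient of $H^*(X_t,X_s)$. The number of closed orbits with action in $(s,t)$ is bounded independently of $t$, and so are the numbers $h(y)$. Hence \eqref{eq:loc} bounds the dimension.

Only the iterates of visible orbits contribute. By \eqref{eq:index} and \eqref{eq:loc}, the orbit $x_i^l$ contributes in degrees within distance $n$ of $l\Delta(x_i)=\rho_i\A(x_i^l)$, and $|\A(x_i^l)-t|<C+1$. This bounds the degrees.

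For $t\leq C+1$, the dimension is bounded by (M3) and \eqref{eq:loc}.
\end{proof}

\subsection{Perfectness on long intervals}
For regular $t$, let $W_t=\tilde H^*_{S^1}(X_t)$. This is a graded module over $H^*(BS^1)=\F_p[u]$, where $\deg u=2$. Let $P_t(\zeta)=\sum_j\dim V_t^j\,\zeta^j$. Note that $t/p$ is regular whenever $t$ is.

\begin{Lemma}\label{lem:smith}
We have $\dim V_t\geq\dim V_{t/p}$. If equality holds, then $W_t$ is free over $\F_p[u]$ and has Poincar\'e series $P_t(\zeta)/(1-\zeta^2)$.
\end{Lemma}

\begin{proof}
By the Gysin sequence, $V_t$ is an extension of the kernel of $u$ on $W_t$ by its cokernel. Hence $W_t$ is finitely generated and
\begin{equation}\label{eq:rank}
\dim V_t=\rk W_t+2e,
\end{equation}
where $e$ is the number of cyclic torsion summands of $W_t$. If $e=0$, then $V_t=W_t/uW_t$, which gives the Poincar\'e series.

The Borel construction for $\Z_p$ is a circle bundle over the Borel construction for $S^1$, with Euler class $pu=0$. So $\tilde H^*_{\Z_p}(X_t)$ has rank $2\rk W_t$ over $\F_p[u]$. By the localization theorem for the odd prime $p$, \cite[Chap.\ VII]{Br}, this rank is also $2\dim\tilde H^*(X_t^{\Z_p})$. Thus $\rk W_t=\dim V_{t/p}$ by (M4), and the lemma follows from \eqref{eq:rank}.
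\end{proof}

Set $D(p)=\max_t\dim V_t\leq B$. Let $\delta^{-1}=2\sum_x\A(x)^{-1}$, where the sum is over all simple orbits. By a \emph{gap} we mean a connected component of $(0,\infty)\setminus\CS$. The space $V_t$ is constant on each gap, and every sufficiently long interval contains a gap of length at least $\delta$.

\begin{Proposition}\label{prop:perfect}
For every $T$ there is an open interval $I\subset(T,\infty)$ of length at least $p\delta$ such that $\dim V_t=D(p)$ for all regular $t\in I$, and
\begin{equation}\label{eq:perfect}
P_{t_+}(\zeta)-P_{t_-}(\zeta)=(\zeta-\zeta^{-1})\sum_{\A(y)=t}\sum_jh_j(y)\zeta^j
\end{equation}
for all $t\in I\cap\CS$.
\end{Proposition}

\begin{proof}
Let $J$ be a gap on which $\dim V_t=D(p)$. By Lemma \ref{lem:smith} and the maximality of $D(p)$, the same equality holds at all regular points of $p^kJ$, for every $k\geq0$. When $k$ is large, $p^kJ$ contains a gap $J'\subset(T,\infty)$ of length at least $\delta$. Set $I=pJ'$.

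For regular $t\in I$, we have $\dim V_t=\dim V_{t/p}=D(p)$, and so $W_t$ is free. No orbit $x^l$ with action in $I$ has $p\mid l$, for otherwise $x^{l/p}$ would have action in $J'$. Hence \eqref{eq:loc-eq} applies at every $t\in I\cap\CS$.

In particular, the kernel of $W_{t_+}\to W_{t_-}$ is finite-dimensional. It is a submodule of a free module, and is therefore zero. We obtain short exact sequences
$$
0\to W^j_{t_+}\to W^j_{t_-}\to H^{j+1}_{S^1}(X_{t_+},X_{t_-})\to0.
$$
Passing to Poincar\'e series and multiplying by $1-\zeta^2$ gives \eqref{eq:perfect}.
\end{proof}

These short exact sequences are what we mean by perfectness: on $I$, no local equivariant class cancels another.

\subsection{Proof of Theorem \ref{thm:res}}
Choose $T>C+1$, independent of $p$, so large that for $t\geq T$ the intervals $[\rho t-R,\rho t+R]$ corresponding to distinct values $\rho\in\{\rho_1,\dots,\rho_r\}$ are at distance greater than $1$ from each other. Let $I$ be the interval from Proposition \ref{prop:perfect}. By Lemma \ref{lem:bound}, for regular $t\in I$ we can write
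$$
P_t=\sum_\rho\big(P^{\rho,+}_t+P^{\rho,-}_t\big).
$$
Here $P^{\rho,+}_t$ collects the terms of degree $j$ with $|j-\rho t|\leq R$ and $j\equiv n$ modulo two, and $P^{\rho,-}_t$ collects those with $|j-\rho t|\leq R$ and $j\equiv n+1$.

By \eqref{eq:index}, an iterate of $x_i$ contributes to the right-hand side of \eqref{eq:perfect} only in degrees within distance $n$ of $\rho_it$. So \eqref{eq:perfect} splits into one identity for each $\rho$ and each sign. Setting $\zeta=1$ in these identities, we see that the integers
$$
m^\pm_\rho=P^{\rho,\pm}_t(1)\in[0,B]
$$
do not depend on the regular value $t\in I$.

Let $\sigma^\pm_\rho(t)$ be the derivative of $P^{\rho,\pm}_t$ at $\zeta=1$, i.e., the sum of the degrees of the corresponding classes. Pick regular $s<t$ in $I$ with $t-s\geq p\delta/2$. We compute $\sigma^\pm_\rho(t)-\sigma^\pm_\rho(s)$ in two ways. Below, $O(1)$ denotes a quantity bounded independently of $p$, $s$ and $t$.

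\emph{By the action.} Differentiating \eqref{eq:perfect} at $\zeta=1$, we find that every iterate $y$ of an orbit $x_i$ with $\rho_i=\rho$ increases $\sigma^\pm_\rho$ by $2h^\pm(y)$. Since the sequences $h^\pm(x_i^l)$ are periodic,
$$
\sigma^\pm_\rho(t)-\sigma^\pm_\rho(s)=(t-s)\sum_{\rho_i=\rho}\frac{2\bar h^\pm(x_i)}{\A(x_i)}+O(1).
$$

\emph{By the index.} The number $\sigma^\pm_\rho(t)$ is the sum of $m^\pm_\rho$ degrees, each within distance $R$ of $\rho t$, and likewise for $s$. Hence
$$
\sigma^\pm_\rho(t)-\sigma^\pm_\rho(s)=(t-s)\,\rho\, m^\pm_\rho+O(1).
$$

Therefore, the two sides of the equation
\begin{equation}\label{eq:count}
\rho\,m^\pm_\rho=\sum_{\rho_i=\rho}\frac{2\bar h^\pm(x_i)}{\A(x_i)}
\end{equation}
differ by $O(1)/p$. The right-hand side is independent of $p$, and the left-hand side takes only finitely many values as $p$ varies. Thus \eqref{eq:count} holds exactly for all large $p$.

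For each $\rho\in\{\rho_1,\dots,\rho_r\}$, the right-hand side of \eqref{eq:count} is positive for at least one choice of sign, because the orbits $x_i$ are visible. Since $m_\rho^\pm\geq0$, we get $\rho>0$. This proves (i). Dividing \eqref{eq:count} by $\rho$, we obtain $D^\pm_\rho=m^\pm_\rho\in\Z$. The Euler characteristic of $V_t$ is $(-1)^n$, and so $\sum_\rho(m^+_\rho-m^-_\rho)=1$. This proves (ii). Finally, $D(p)=\sum_\rho(m^+_\rho+m^-_\rho)$, which is (iii). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:pf-two}
Assume that $x$ is the only simple closed orbit, and write $\Delta=\Delta(x)$. By Theorem \ref{thm:res}, $x$ is visible, $\Delta>0$, and
\begin{equation}\label{eq:one}
\Delta=2\big(\bar h^+(x)-\bar h^-(x)\big).
\end{equation}
Fix a large prime $p$. For $l\geq 0$, let $d_l$ be the dimension of $V_t$ for $l\A(x)<t<(l+1)\A(x)$. Thus $d_0=1$. By Theorem \ref{thm:res}(iii), formula \eqref{eq:loc} and the exact sequence of a pair,
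\begin{equation}\label{eq:ineq}
d_l\leq D:=2\bar h(x)/\Delta\qquad\text{and}\qquad 2h(x^l)\leq d_{l-1}+d_l
\end{equation}
for all $l\geq1$. Moreover, $D\geq1$.

\subsubsection*{Step 1: $D=h(x)=1$ and $\Delta\leq2$.}
We first show that $D\leq h(x)$.

In case (b), \eqref{eq:ineq} gives $h(x^l)\leq D\leq\bar h(x)$ for all $l$. A periodic sequence which never exceeds its mean value is constant. Hence $h(x^l)=D$ for all $l$, and $\Delta=2$.

In case (a), $\nu(x^l)=\nu(x)$ for all $l$, and Lemma \ref{lem:GM} applies with $d=1$. For odd $l$, it gives $h^\pm(x^l)=h^\pm(x)$. For even $l$, the parity of $\mu_-(x^l)-\mu_-(x)$ is independent of $l$, by the same lemma with $d=2$. If this number is even, then again $h^\pm(x^l)=h^\pm(x)$. If it is odd, the generator of $\Z_l$ acts by $-1$ and $h(x^l)=0$. Thus $\bar h^\pm(x)=c\,h^\pm(x)$, where $c=1$ or $c=1/2$. By \eqref{eq:one}, the integer $\chi=h^+(x)-h^-(x)$ is positive, $\Delta=2c\chi$, and $D=h(x)/\chi\leq h(x)$.

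In both cases, \eqref{eq:ineq} with $l=1$ now gives
$$
2h(x)\leq1+d_1\leq1+D\leq1+h(x).
$$
Therefore, $h(x)=D=d_1=1$. In case (a), it follows that $\chi=1$ and $\Delta=2c\leq2$.

\subsubsection*{Step 2: $\Delta=2$ and $x$ is totally degenerate.}
Let $j$ be the degree with $h_j(x)=1$. Since $D=1$, \eqref{eq:one} gives $\bar h^-(x)=0$, and so $j\equiv n+1$ modulo two.

Let $t=\A(x)$. By \eqref{eq:loc}, $H^*(X_{t_+},X_{t_-})$ is two-dimensional and supported in the degrees $j$ and $j+1$. Since $d_0=d_1=1$, exactness forces the map $V_{t_+}\to V_{t_-}$ to vanish. Hence $V^n_{t_-}=\F_p$ injects into $H^{n+1}(X_{t_+},X_{t_-})$. In view of the parity, $j=n+1$. Now \eqref{eq:index} yields
$$
n+1\leq\mu_+(x)\leq\Delta+n-1\leq n+1.
$$
Thus $\Delta=2$, and $x$ is totally degenerate because equality holds in \eqref{eq:index}.

\subsubsection*{Step 3: the totally degenerate case.}
Here we follow \cite{GHHM}. From the previous steps we retain only that $\Delta=2$ and that $x$ is totally degenerate; no comparison of our model with Floer theory is needed. Let $\varphi$ be the germ of the Poincar\'e return map of $x$. We use three known facts, with rational coefficients and the Conley--Zehnder grading.

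\begin{itemize}
\item[(F1)] There is a spectral sequence, associated with the action filtration, whose first page is the sum of the local equivariant symplectic homology groups $\SH^{S^1}_*(y)$ of all closed orbits $y$. It converges to the positive equivariant symplectic homology of the domain, which is $\Q$ in the degrees $n+1,n+3,\dots$ and zero otherwise; see \cite{GG20}.
\item[(F2)] The group $\SH^{S^1}_*(x)$ is the local Floer homology $\HF_*(\varphi)$, which vanishes in degrees greater than $\Delta+n-1$. Moreover, $\dim\SH^{S^1}_k(x^l)\leq\dim\HF_k(\varphi^l)$ for all $k$ and $l$; see \cite{GG20,HM}. For totally degenerate $x$, we have $\HF_*(\varphi^l)\cong\HF_{*-(l-1)\Delta}(\varphi)$, \cite{GG10}.
\item[(F3)] If $x$ is an isolated simple closed orbit with $\Delta\in2\Z$ and $\HF_{\Delta+n-1}(\varphi)\neq0$, i.e., a symplectically degenerate maximum, then the flow has infinitely many simple closed orbits; see \cite{GHHM} and also \cite{GG20}.
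\end{itemize}

By (F1) and (F2), $\HF_*(\varphi)\neq0$. Let $k$ be its lowest non-zero degree. By (F2), the iterates $x^l$ with $l\geq2$ contribute to the first page only in degrees at least $k+2$. The differentials lower the degree by one and strictly lower the action. Hence the classes of degree $k$ survive, and $k\geq n+1$ by (F1). On the other hand, $k\leq\Delta+n-1=n+1$ by (F2). So $x$ is a symplectically degenerate maximum, and (F3) contradicts the assumption that $x$ is the only simple closed orbit. \hfill$\square$

\end{document}
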